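\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert_1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exchange-driven growth with superlinear kernels]{The exchange-driven growth model with superlinear kernels:\\ condensation in finite time}
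\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exchange-driven growth, condensation, gelation, convergence to equilibrium, mean-field limit}

\begin{abstract}
For kernels of at most linear growth, the exchange-driven growth model conserves mass, and a supercritical excess of mass can disappear only as $t\to\infty$. This paper treats kernels that grow like a power $\lambda>1$ of the size of the larger cluster. For arbitrary initial data, solutions are constructed beyond every blow-up as limits of the underlying particle system.

Under detailed balance, subcritical solutions are global and converge strongly to equilibrium. Supercritical solutions behave differently from those of linear kernels. Under a drift condition, which is verified for product kernels and a family of sum kernels, they keep their mass up to a finite time and then jump to the critical equilibrium. This happens for every $\lambda>1$, including the range $\lambda\le 3/2$ in which the corresponding symmetric kernels do not gel. At high density, the result holds without detailed balance.

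The main ingredient is a constraint hidden in the equation: with a superlinear kernel, the system cannot be supersaturated on a set of times of positive measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}

In the exchange-driven growth model~\cite{BK03}, a cluster of size $k$ passes one monomer to a cluster of size $l$ at rate $K(k,l)$. Size zero stands for an empty site, and $K(0,l)=0$. The fractions $c_k$ of clusters of size $k\ge0$ solve
\begin{equation}\label{e:EDG}
 \dot c_k=J_{k-1}[c]-J_k[c],\qquad J_k[c]=A_k[c]\,c_k-B_{k+1}[c]\,c_{k+1},
\end{equation}
where $J_{-1}=0$ and
\[
 A_k[c]=\sum_{l\ge0}K(l,k)\,c_l,\qquad B_k[c]=\sum_{l\ge0}K(k,l)\,c_l .
\]
Write $\pair gc=\sum_kg_kc_k$, and let $M[c]=\sum_kkc_k$ be the mass. For $\varrho>0$, let $\cB^\varrho$ be the set of probability measures on $\mathbb N_0$ with $M[c]\le\varrho$, and $\cP^\varrho$ the subset with $M[c]=\varrho$. The set $\cB^\varrho$ is compact for the $\ell^1$ norm $\norm\cdot$. \emph{Strong} convergence means convergence in $\norm\cdot$ together with convergence of the mass. A \emph{classical solution} is a continuous curve in $(\cP^\varrho,\norm\cdot)$ along which all $A_k$ and $B_k$ are locally integrable and \eqref{e:EDG} holds in integrated form.

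Schlichting~\cite{Sch20} proved that global classical solutions exist if $K(k,l-1)\le Ckl$. For a class of sublinear kernels with detailed balance, he also proved the dichotomy known from the Becker--D\"oring equations~\cite{BCP86,BC88}. Up to a critical density $\varrho_c$, solutions converge strongly to equilibrium. Above it, they converge weakly to the critical equilibrium, and the excess mass is lost at $t=\infty$. Related results, and convergence for monotone kernels, are due to Esenturk and Vel\'azquez~\cite{EV21}.

The theory for faster growth mostly concerns symmetric kernels. For $K=(kl)^\lambda$, Ben-Naim and Krapivsky~\cite{BK03} predicted global solutions for $\lambda\le3/2$, gelation at a positive time for $3/2<\lambda\le2$, and instantaneous gelation for $\lambda>2$. Rigorous results in this direction are in~\cite{Ese18,ES21,SG24}. In particular, symmetric kernels bounded by $C(k^\mu l^\lambda+k^\lambda l^\mu)$ with $\mu,\lambda\le2$ and $\mu+\lambda\le3$ have global solutions. Nonexistence for kernels biased towards growth is shown in~\cite{Ese18}. Superquadratic rates with $\varrho_c<\infty$ are studied heuristically in~\cite{WE12,CCG15}. None of these works determines the longtime behavior of \eqref{e:EDG} for superlinear kernels with a condensation transition.

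The guiding example is
\begin{equation}\label{e:product}
 K(k,l)=\Bigl(1+\frac qk\Bigr)k^\lambda(l+1)^\lambda,\qquad q>2 .
\end{equation}
Its equilibria and its critical density $\varrho_c=1/(q-2)$ do not depend on $\lambda$. For large sizes the kernel is asymptotic to $(kl)^\lambda$, which suggests that the picture of~\cite{Sch20} extends to $\lambda\le3/2$. It is shown here that it ends at $\lambda=1$. For every $\lambda>1$, every $\varrho>\varrho_c$ and all initial data, condensation is complete after a finite time.

The reason is that coarsening requires a small positive supersaturation. If $\lambda>1$, any positive supersaturation carries the far tail of the distribution to infinite size in finite time. The resulting clusters interact infinitely fast with the rest of the system and bring it to equilibrium.

\subsection{Main results: Well-posedness and condensation in finite time}

\begin{ass}[Superlinear kernels]\label{ass:K}
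It holds $K(k,l)>0$ for $k\ge1$, $l\ge0$. There is a positive nondecreasing sequence $(n_k)_{k\ge0}$ of at most polynomial growth such that
\begin{equation}\label{e:K1}
 \sum_{k\ge0}\frac1{n_k}<\infty,\qquad \frac{n_{k+1}}{n_k}\to1,\qquad K(k,l)\le C_K\,n_kn_l .\tag{K$_1$}
\end{equation}
The limits
\begin{equation}\label{e:K2}
 a_l=\lim_{k\to\infty}\frac{K(k,l)}{n_k},\qquad b_l=\lim_{k\to\infty}\frac{K(l,k)}{n_k}\tag{K$_2$}
\end{equation}
exist and are positive, except for $b_0=0$. They satisfy $a_{l+1}/a_l\to1$ and $b_l/a_l\to1$.
\end{ass}

Assumption~\ref{ass:K} is in force throughout. A cluster of size $l$ gains monomers from a very large cluster at a rate proportional to $a_l$, and loses monomers to it at a rate proportional to $b_l$. A very large cluster of size $k$ therefore grows with velocity about $n_k\pair{b-a}c$, and $\pair{b-a}c$ is called the \emph{supersaturation}.

Define
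\[
 Q_k=\prod_{j=1}^k\frac{a_{j-1}}{b_j},\qquad \omega_k(\phi)=\frac{\phi^kQ_k}{\sum_l\phi^lQ_l},\qquad \varrho_c=\sup_{0\le\phi<1}M[\omega(\phi)]\in(0,\infty].
\]
Then $\varrho_c<\infty$ if and only if $\sum_kkQ_k<\infty$, and in this case $\omega^c=\omega(1)$ is the \emph{critical state}. Since $M[\omega(\phi)]$ is strictly increasing, there is for each finite $\varrho\le\varrho_c$ exactly one state $\omega^\varrho=\omega(\phi)$ of mass $\varrho$. These definitions do not require the detailed balance condition
\begin{equation}\label{e:DBC}
 K(k,l-1)\,Q_kQ_{l-1}=K(l,k-1)\,Q_lQ_{k-1}\qquad\text{for }k,l\ge1 .\tag{DBC}
\end{equation}
If \eqref{e:DBC} holds for any positive sequence, then dividing by $n_l$ and letting $l\to\infty$ shows that this sequence has the form $Cz^kQ_k$. So \eqref{e:DBC} is the condition used in~\cite{Sch20}. The free energy and its dissipation are
\[
 \cF[c]=\sum_{k\ge0}c_k\log\frac{c_k}{Q_k},\qquad
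 \cD[c]=\sum_{k,l\ge1}\Bigl(\sqrt{j_{k,l-1}}-\sqrt{j_{l,k-1}}\Bigr)^2,\qquad j_{k,l}=K(k,l)c_kc_l .
\]

The total activity $\pair nc$ may blow up. The equation is therefore written in the time $\mathrm d\tau=\pair nc\dd t$, with $\theta=\mathrm dt/\mathrm d\tau$ as an additional unknown. Such a dilation of the blow-up time was used by Dou and Zhou~\cite{DZ22} for integrate-and-fire models.

\begin{defn}[Dilated solution]\label{def:sol}
A \emph{dilated solution} of density $\varrho$ consists of a curve $u:[0,\infty)\to\cB^\varrho$ with locally absolutely continuous coordinates and a measurable function $\theta\ge0$. With the convention $0\cdot\infty=0$, it holds for almost every $\tau$:
\begin{enumerate}
 \item[(i)] $\gamma:=1-\theta\pair nu\ge0$;
 \item[(ii)] $\theta=0$ if $M[u]<\varrho$;
 \item[(iii)] $u_k'=I_{k-1}-I_k$, where $I_{-1}=0$, $I_k=\alpha_ku_k-\beta_{k+1}u_{k+1}$ and
 \[
  \alpha_k=\theta A_k[u]+\gamma a_k,\qquad \beta_k=\theta B_k[u]+\gamma b_k .
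 \]
\end{enumerate}
The solution is \emph{dissipative} if
\begin{equation}\label{e:FED}
 \cF[u(\tau_2)]+\int_{\tau_1}^{\tau_2}\theta\,\cD[u]\dd\tau\le\cF[u(\tau_1)]\qquad\text{for all }\tau_1\le\tau_2 .
\end{equation}
Its \emph{clock} is $t(\tau)=\int_0^\tau\theta$, and $T_*=t(\infty)$. The solution in physical time is
\[
 c(t)=u\bigl(\inf\{\tau:t(\tau)>t\}\bigr)\quad\text{for }t<T_*,\qquad c(t)=\lim_{\tau\to\infty}u(\tau)\quad\text{for }t\ge T_* .
\]
\end{defn}

The last limit exists in all cases considered below. The quantity $\gamma$ is the share of the activity carried by infinite clusters. The clock stops while these clusters have positive mass, so $c$ may jump. Classical solutions correspond to $\gamma=0$ (Lemma~\ref{lem:classical}). For them, \eqref{e:FED} is weaker than the usual dissipation inequality, because $(x-y)(\log x-\log y)\ge4(\sqrt x-\sqrt y)^2$.

\begin{thm}[Well-posedness]\label{thm:well}
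For all $\varrho>0$ and $\bar c\in\cB^\varrho$ there is a dilated solution with $u(0)=\bar c$. Under \eqref{e:DBC} there is a dissipative one.

Suppose that $K(k,l)=b_ka_l$ with $n=a$, that $b$ is nondecreasing, and that the increments of $a-b$ are bounded above. Then $u$ and $\theta\pair{b-a}u$ are uniquely determined by $\varrho$ and $\bar c$.
\end{thm}

Condensation in finite time requires that large clusters shrink on average when the system is not supersaturated. For separable kernels, the following condition is Raabe's criterion for $\varrho_c<\infty$.

\begin{ass}[Drift of large clusters]\label{ass:drift}
There is a positive probability measure $\nu$ with $\liminf_kk(1-\nu_{k+1}/\nu_k)>2$ such that, for all $k\ge0$,
\begin{equation}\label{e:K3}
 \nu_ka_k\le\nu_{k+1}b_{k+1}\qquad\text{and}\qquad \nu_kA_k[c]\le\nu_{k+1}B_{k+1}[c]\tag{K$_3$}
\end{equation}
whenever $c\in\cP^\varrho$, $\pair nc<\infty$ and $\pair{b-a}c\le0$.
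\end{ass}

Only large $k$ matter here, since $A_k[c]/B_{k+1}[c]$ is bounded for each fixed $k$. The first inequality says that $\nu_k/Q_k$ is nondecreasing, so $\varrho_c\le M[\nu]<\infty$.

\begin{thm}[Convergence to equilibrium]\label{thm:main}
Let $\varrho>0$ and $\bar c\in\cB^\varrho$.
\begin{enumerate}
 \item Suppose \eqref{e:DBC} and $\varrho\le\varrho_c$. Then every dissipative solution satisfies $M[c(t)]=\varrho$ for almost every $t<T_*$, and $c(t)\to\omega^\varrho$ strongly as $t\to\infty$. If $\varrho<\varrho_c$, then $T_*=\infty$.
 \item Suppose Assumption~\ref{ass:drift} and one of the conditions
 \[
  \text{\emph{(a)} \eqref{e:DBC} and }\varrho>\varrho_c,\qquad\qquad\text{\emph{(b)} }\varrho>M[\nu].
 \]
 Consider all dilated solutions with $u(0)=\bar c$, only the dissipative ones in case \emph{(a)}. The supremum $T(\bar c)$ of their times $T_*$ is finite. Each of them satisfies $u(\tau)\to\omega^c$ strongly, and
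 \[
  M[c(t)]=\varrho\quad\text{for all }t<T_*,\qquad c(t)=\omega^c\quad\text{for all }t\ge T_* .
 \]
 No classical solution starting from $\bar c$, dissipative in case \emph{(a)}, exists beyond time $T(\bar c)$.
\end{enumerate}
\end{thm}

\begin{ex}[Product kernels and their perturbations]\label{ex:product}
Let $a,b$ and $n=a$ be as in Assumption~\ref{ass:K}, with $\liminf_kk(b_{k+1}/a_k-1)>2$. Consider
\[
 K(k,l)=b_ka_l\,S(k,l),\qquad|\log S(k,l)|\le\min\{\eps_k,\eps_l\},\qquad k\eps_k\to0 .
\]
No symmetry of $S$ is required, so \eqref{e:DBC} fails in general. It holds $A_k[c]\le e^{\eps_k}a_k\pair bc$ and $B_k[c]\ge e^{-\eps_k}b_k\pair ac$. Hence Assumption~\ref{ass:drift} holds for every $\varrho$ with
\[
 \nu_{k+1}/\nu_k=e^{\eps_k+\eps_{k+1}}\,a_k/b_{k+1},
\]
and case (b) applies at all large densities. If $S\equiv1$, then $\nu=\omega^c$, and case (b) applies to all $\varrho>\varrho_c$.

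This covers \eqref{e:product} for every $\lambda>1$. The exponent is sharp, since for $\lambda\le1$ there are global classical solutions~\cite{Sch20}. The uniqueness statement applies to \eqref{e:product} if $\lambda\le2$ or $\lambda<q$. The rates $k^\lambda(d+l^\lambda)$, $d>0$, of~\cite{CCG15} belong to this example for $\lambda>2$. For $1<\lambda\le2$ they have $\varrho_c=\infty$, and part (1) applies at every density.
\end{ex}

\begin{ex}[Sum kernels]\label{ex:sum}
Let $q>2$, $\lambda>1$, $0\le\mu<\min\{1,\lambda-1\}$ and
\[
 K(k,l)=\Bigl(1+\frac qk\Bigr)\bigl(k^\mu(l+1)^\lambda+k^\lambda(l+1)^\mu\bigr).
\]
Here $n_l=(l+1)^\lambda$, $a_l=(l+1)^\mu$ and $b_l=(1+q/l)l^\mu$. Condition \eqref{e:DBC} holds, and $\varrho_c=1/(q-2)$. Let $m=k+1$. If $c\in\cP^\varrho$ and $\pair{b-a}c\le0$, then for every $R\ge1$
\[
 \Bigl(1+\frac qm\Bigr)\frac{A_k[c]}{B_{k+1}[c]}-1\le\frac{q\sum_l(l+1)^{\lambda-1}c_l}{\pair nc+m^{\lambda-\mu}}\le\frac qR+q(1+\varrho)R^{(\lambda-2)_+}m^{\mu-\lambda}.
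\]
The second step splits the sum at $l+1=R$. Taking for $R$ a large multiple of $m$ shows that the left side is at most $o(1/m)$. So Assumption~\ref{ass:drift} holds, and case (a) applies to all $\varrho>\varrho_c$.
\end{ex}

\begin{rem}
Without detailed balance, the threshold in (b) cannot be lowered to $\varrho_c$. Take $K(k,l)=b_ka_l$ with $b_k=k^\lambda$, $a_k=d+k^\lambda$ and $\lambda>2$. Given $\varrho>\varrho_c$, choose an integer $j>\varrho$ and set $\phi=b_j/a_j$. Choose $p\in(0,1)$ such that $c=(1-p)\omega(\phi)+p\delta_j$ has mass $\varrho$. From $\pair b{\omega(\phi)}=\phi\pair a{\omega(\phi)}$ and $a-b=d$ it follows that $\pair ac=a_j$ and $\pair bc=b_j$. Hence all fluxes vanish except $J_j=-J_{j-1}=pa_jb_j$. Raising the single entry $K(j+1,j-1)$ by $pa_jb_j/(c_{j+1}c_{j-1})$ makes $c$ stationary. The new kernel belongs to Example~\ref{ex:product} and has the same $\varrho_c$.
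\end{rem}

Condensation can be delayed or instantaneous, depending on the initial data.

\begin{prop}[Onset of condensation]\label{prop:onset}\leavevmode
\begin{enumerate}
 \item If $\bar c\in\cP^\varrho$ has a finite exponential moment and $\pair{b-a}{\bar c}<0$, then a classical solution starting from $\bar c$ exists for a positive time.
 \item Suppose that $b_k-a_k\to\infty$ and that Assumption~\ref{ass:drift} holds with the same $\nu$ for all $\varrho$. Then $T(\delta_j)=0$ for all sufficiently large integers $\varrho=j$.
\end{enumerate}
\end{prop}

For \eqref{e:product} with $1<\lambda<2$, both parts apply. Part (1) applies at any density to $\bar c=(1-\varrho/j)\delta_0+(\varrho/j)\delta_j$ with $j$ large.

\subsection{The particle system}

Definition~\ref{def:sol} is justified by the microscopic model. Let $N_L$ particles occupy $L$ sites, with occupation numbers $\eta_x$. A particle jumps from $x$ to $y\ne x$ at rate $K(\eta_x,\eta_y)/L$. The empirical measure is $c^L(t)=L^{-1}\sum_x\delta_{\eta_x(t)}$. Let $t^L$ be the inverse of $t\mapsto\int_0^t\pair n{c^L}$, and set $u^L(\tau)=c^L(t^L(\tau))$ and $\theta^L=1/\pair n{u^L}$. The limit of $c^L$ is identified in~\cite{GJ19} for bilinearly bounded kernels, see also~\cite{HLS24}. Symmetric superlinear rates are treated in~\cite{Kou25}.

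\begin{thm}[Mean-field limit]\label{thm:particle}
Consider deterministic initial configurations with $N_L/L\to\varrho>0$ and $\norm{c^L(0)-\bar c}\to0$.
\begin{enumerate}
 \item Let $S,\delta>0$. With probability tending to one, there is a dilated solution with $u(0)=\bar c$, dissipative under \eqref{e:DBC}, such that
 \[
  \sup_{\tau\le S}\bigl(\norm{u^L(\tau)-u(\tau)}+|t^L(\tau)-t(\tau)|\bigr)\le\delta .
 \]
 \item Assume one of the cases of Theorem~\ref{thm:main}, and let $\omega=\omega^{\min\{\varrho,\varrho_c\}}$. For every $\delta>0$ there is $T<\infty$ such that
 \[
  \Prob\Bigl(\sup_{T\le t\le L^p}\norm{c^L(t)-\omega}>\delta\Bigr)\to0\qquad\text{for all }p\ge1 .
 \]
 In the supercritical cases, every $T>T(\bar c)$ has this property for all $\delta$.
\end{enumerate}
\end{thm}

So the bulk of a supercritical particle system reaches the critical state in a time that is bounded in $L$. In the situation of Proposition~\ref{prop:onset}(2), this time tends to zero.

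\subsection{Open questions}

Uniqueness is proved only for separable kernels. Even there, the clock is left undetermined on the set where $\pair{b-a}u=0$. It is also not shown that $\gamma=0$ whenever $\theta>0$. Neither point affects Theorems~\ref{thm:main} and~\ref{thm:particle}, which cover all limit points of the particle system.

Under detailed balance, one expects Assumption~\ref{ass:drift} to be replaceable by regularity conditions on $K$. A test case is Example~\ref{ex:sum} with $\min\{1,\lambda-1\}\le\mu<\lambda$. Without detailed balance, densities up to $M[\nu]$ are not treated.

Theorem~\ref{thm:particle} places the excess mass in clusters whose size diverges with $L$. It does not say how long these need to merge into a single one.

\subsection*{Outline}

Section~\ref{s:well} constructs dilated solutions from the particle system, proves that they are never supersaturated, and deduces uniqueness. Section~\ref{s:long} treats the longtime behavior, first by the free energy and then by a maximum principle for the tails. The proofs are completed in subsection~\ref{s:proofs}. The appendix contains the local existence of classical solutions.

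\section{Well-posedness}\label{s:well}

\subsection{Existence by particle approximation}

By Assumption~\ref{ass:K}, it holds $n_k/k\to\infty$ and $a_k,b_k\le C_Kn_k$. For $k\ge1$, the number $\kappa_k=\inf_lK(k,l)/n_l$ is positive, and $b_k\ge\kappa_k$. Since $\theta\pair nu+\gamma=1$, every dilated solution satisfies
\begin{equation}\label{e:bounds}
 \theta\le1/n_0,\qquad 0\le\alpha_k\le C_Kn_k,\qquad \kappa_{k+1}\le\beta_{k+1}\le C_Kn_{k+1}\qquad\text{for }k\ge0 .
\end{equation}
The free energy is continuous on each $\cB^\varrho$. Indeed, its tails are uniformly small, because $\log Q_k=o(k)$ and $x|\log x|\le\eps kx+e^{-\eps k/2}$ for $x\in[0,1]$ and $\eps>0$. Let $\cD_m$ denote the part of $\cD$ with $k,l\le m$.

\begin{lem}[Compactness]\label{lem:compact}
Let $\varrho_i\to\varrho$, and let $(u^i,\theta^i)$ be measurable with $u^i(\tau)\in\cB^{\varrho_i}$ and $\theta^i\ge0$. Assume \emph{(i)} and \emph{(ii)} of Definition~\ref{def:sol} with density $\varrho_i$. Assume that, for each $k$, the integrated form of \emph{(iii)} holds up to an error tending to zero locally uniformly in $\tau$. Then, along a subsequence, $u^i\to u$ in $\norm\cdot$ locally uniformly and $\theta^i\to\theta$ weakly$^*$ in $L^\infty$. The limit is a dilated solution of density $\varrho$.

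If, for each $m$, inequality \eqref{e:FED} with $\cD_m$ in place of $\cD$ holds up to such an error, then the limit is dissipative.
\end{lem}

\begin{proof}
The bounds \eqref{e:bounds} and the Arzel\`a--Ascoli theorem give a subsequence converging as stated, with $u(\tau)\in\cB^\varrho$. The inequality $\theta^i\sum_{l\le R}n_lu^i_l\le1$ passes to the limit for every $R$, which gives (i).

Let $\Delta=\varrho-M[u(\tau)]>0$ and fix $R$. For large $i$, either $\theta^i(\tau)=0$ or $\sum_{k>R}ku^i_k(\tau)\ge\Delta/2$. Hence
\[
 \limsup_{i\to\infty}\theta^i(\tau)\le\frac2\Delta\sup_{k>R}\frac k{n_k},
\]
which tends to zero as $R\to\infty$. This gives (ii).

For (iii), write
\[
 \alpha_k=a_k+\theta\sum_l\bigl(K(l,k)-a_kn_l\bigr)u_l,\qquad \beta_k=b_k+\theta\sum_l\bigl(K(k,l)-b_kn_l\bigr)u_l .
\]
For fixed $k$, the coefficients are $o(n_l)$ by \eqref{e:K2}. By (i), the terms with $l>R$ are therefore small, uniformly in $i$ and $\tau$, and also for the limit. The finitely many other terms converge weakly$^*$. So the rates converge weakly$^*$, and (iii) follows. The last claim follows from the continuity of $\cF$ and $\cD_m$ and from monotone convergence as $m\to\infty$.
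\end{proof}

In particular, dilated solutions and dissipative solutions form compact classes that are invariant under time shifts. The next lemma gives the same compactness for the particle system, on time intervals that are long enough to reach physical times beyond $T_*$.

\begin{lem}\label{lem:particle}
Let $N_L/L\to\varrho$ and $S_L=\exp(L^{1/4})$. There are events $\Omega_L$ with $\Prob(\Omega_L)\to1$ and the following property. For any realizations in $\Omega_L$ and any $s_L\in[0,S_L]$, the pairs $(u^L(s_L+\cdot),\theta^L(s_L+\cdot))$ satisfy the hypotheses of Lemma~\ref{lem:compact}. Under \eqref{e:DBC} this includes the hypothesis on the free energy.
\end{lem}

\begin{proof}
Conditions (i) and (ii) hold with $\gamma=0$ and density $N_L/L$.

\textbf{Step 1: The equation.} The process $u^L$ is a Markov chain on a finite set of empirical measures. Its rates are $\theta(u)W(u,u')$, where $\theta(u)=1/\pair nu$ and $W$ denotes the rates of $c^L$. A site with $k$ particles gains one at rate $\alpha_k-\theta K(k,k)/L$ and loses one at rate $\beta_k-\theta K(k,k)/L$. So the drift of $u_k^L$ is $I_{k-1}-I_k+O_k(1/L)$. By \eqref{e:bounds}, $u^L_k$ jumps at rate at most $C_kL$, and the jumps have size at most $2/L$.

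By Bernstein's inequality, the martingale part of $u_k^L$ moves by more than $L^{-1/4}$ during a given unit interval with probability at most $2\exp(-\sqrt L/C_k)$. The sum of these probabilities over the unit intervals in $[0,2S_L]$ tends to zero.

\textbf{Step 2: The free energy.} Assume \eqref{e:DBC}. Then $W$ is reversible with respect to
\[
 \Pi(u)=L!\prod_k\frac{Q_k^{Lu_k}}{(Lu_k)!},
\]
and $u^L$ is reversible with respect to $\tilde\Pi(u)=\pair nu\,\Pi(u)$. At most $\sqrt{2N_L}+1$ coordinates of $u$ are nonzero. Stirling's formula and the polynomial growth of $n$ thus give
\begin{equation}\label{e:Stirling}
 \log\tilde\Pi(u)=-L\cF[u]+O(\sqrt L\log L).
\end{equation}
The number of states is at most the number of partitions of $N_L$, which is $e^{O(\sqrt L)}$.

Fix $m$, and consider the transitions caused by the reactions $(k,l-1)\to(k-1,l)$ with $1\le k,l\le m$ and $k\ne l$. Different pairs $(k,l)$ give different transitions, and $(l,k)$ reverses $(k,l)$. Summing over these transitions only, define
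\[
 V(u)=\theta(u)\sum_{u'}\Bigl(W(u,u')-\sqrt{W(u,u')W(u',u)}\Bigr).
\]
For the reaction $(k,l)$ it holds $W(u,u')=Lj_{k,l-1}+O_m(1)$ and $W(u',u)=Lj_{l,k-1}+O_m(1)$. Hence
\begin{equation}\label{e:V}
 V(u)=\tfrac L2\,\theta(u)\,\cD_m[u]+O_m(\sqrt L).
\end{equation}

The following use of the Feynman--Kac formula is standard~\cite[Appendix~1]{KL99}. An edge $\{u,u'\}$ of the chosen type, with $x=\sqrt{\Pi(u)/\Pi(u')}$, contributes to $\sum\tilde\Pi Vg^2$ the amount
\[
 \Pi(u)W(u,u')\bigl[(1-x)g(u)^2+(1-x^{-1})g(u')^2\bigr]\le\Pi(u)W(u,u')\bigl(g(u)-g(u')\bigr)^2 .
\]
So $\sum\tilde\Pi Vg^2$ is bounded by the Dirichlet form of $u^L$. The generator plus $V$ is therefore self-adjoint and nonpositive on $\ell^2(\tilde\Pi)$. It follows that
\[
 \E_u\Bigl[e^{\int_0^\tau V}\,\one_{\{u^L(\tau)=u'\}}\Bigr]\le\sqrt{\tilde\Pi(u')/\tilde\Pi(u)}\qquad\text{for all }u,u',\tau .
\]
Divide by the right side, sum over $u'$, and use \eqref{e:Stirling}, the Markov property and Chebyshev's inequality. For any $\tau_1\le\tau_2$ this gives
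\[
 \Prob\Bigl(\int_{\tau_1}^{\tau_2}V+\tfrac L2\bigl(\cF[u^L(\tau_2)]-\cF[u^L(\tau_1)]\bigr)>L^{3/4}\Bigr)\le e^{-L^{3/4}+O(\sqrt L\log L)} .
\]
The sum over all $\tau_1,\tau_2\in L^{-1}\mathbb N_0\cap[0,2S_L]$ tends to zero.

\textbf{Step 3.} Let $\Omega_L$ be the event that none of the deviations in Steps 1 and 2 occurs for $k,m\le m_L$. If $m_L\to\infty$ slowly enough, then $\Prob(\Omega_L)\to1$. On $\Omega_L$, Step 1 gives the approximate equation. Step 2 and \eqref{e:V} give the approximate free energy inequality at the grid points. It extends to all times by Step 1 and the uniform continuity of $\cF$ on $\cB^{\varrho+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:particle}(1) and of existence in Theorem~\ref{thm:well}]
Apply Lemmas~\ref{lem:particle} and~\ref{lem:compact} with $s_L=0$. Every sequence of realizations in $\Omega_L$ has a subsequence along which $u^L$ and $t^L=\int_0^\cdot\theta^L$ converge locally uniformly to a dilated solution and its clock. This solution starts from $\bar c$, and it is dissipative under \eqref{e:DBC}. Theorem~\ref{thm:particle}(1) follows by contradiction.

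Suitable initial configurations exist for every $\bar c\in\cB^\varrho$. Put $k$ particles on each of $\lfloor(L-1)\bar c_k\rfloor$ sites, for $k\ge1$, and put the rest of $N_L=\lfloor\varrho L\rfloor$ particles on one further site.
\end{proof}

\begin{lem}[Classical solutions]\label{lem:classical}
A classical solution on $[0,T)$ is, after a change of time, the initial part of a dilated solution with $T_*\ge T$. If \eqref{e:DBC} holds and the classical solution is dissipative, the dilated solution can be chosen dissipative.
\end{lem}

\begin{proof}
Since $B_1[c]\ge\kappa_1\pair nc$, the function $\tau(t)=\int_0^t\pair nc$ is finite on $[0,T)$. Its inverse is Lipschitz, and the reparametrized solution satisfies Definition~\ref{def:sol} with $\theta=1/\pair nu$ and $\gamma=0$. If $\tau(T-)<\infty$, then $u$ has a limit in $\cB^\varrho$ at this time by \eqref{e:bounds}. It can be continued from there by the existence result.
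\end{proof}

\subsection{Absence of supersaturation}

The tails $U_k=\sum_{j\ge k}u_j$ of a dilated solution satisfy $U_0=1$, $U_k\le\varrho/k$ and
\begin{equation}\label{e:tails}
 U_k'=I_{k-1}=\alpha_{k-1}(U_{k-1}-U_k)+\beta_k(U_{k+1}-U_k)\qquad\text{for }k\ge1 .
\end{equation}
The next proposition is the key step. The runaway of large clusters behind it is also the mechanism of the nonexistence results in~\cite{BCP86,CdC92,Ese18}. Here it is turned into a constraint that holds at almost every time.

\begin{prop}\label{prop:constraint}
Every dilated solution satisfies $\theta\pair{b-a}u\le0$ almost everywhere.
\end{prop}

\begin{proof}
The function
\[
 v_R(\tau)=\inf_{k\ge R}\Bigl(\frac{\alpha_k(\tau)}{n_k}-\frac{\beta_k(\tau)}{n_{k-1}}\Bigr)
\]
is bounded by \eqref{e:bounds}. Where $\theta>0$ it holds $\pair nu<\infty$, and dominated convergence gives $A_k[u]/n_k\to\pair bu$ and $B_k[u]/n_{k-1}\to\pair au$. Moreover, $a_k/n_k-b_k/n_{k-1}\to0$. Hence $v_R\uparrow\theta\pair{b-a}u$ almost everywhere as $R\to\infty$.

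Suppose that the claim fails. Then for some $R$, the function $v_R$ has a Lebesgue point $\tau_1>0$ with $v_R(\tau_1)>0$. Set
\[
 h_k=\sum_{j\ge k}\frac1{n_j},\qquad\Lambda(\tau)=\int_\tau^{\tau_1}v_R .
\]
Choose $\tau_0<\tau_1$ so close to $\tau_1$ that $0<\Lambda<h_R$ on $[\tau_0,\tau_1)$, and that $\{v_R>0\}\cap(0,\tau_0)$ has positive measure.

\textbf{Step 1: Large clusters are present at time $\tau_0$.} The rate $\alpha_k$ vanishes only if $\gamma=0$ and $u=\delta_0$, and this condition does not depend on $k$. So all $\alpha_k$ are positive on $\{v_R>0\}$. Choose $j$ with $u_j(0)>0$. Iterating the inequality $u_k'\ge\alpha_{k-1}u_{k-1}-2C_Kn_ku_k$ gives, for $k>j$,
\[
 u_k(\tau_0)\ge e^{-2C_Kn_k\tau_0}u_j(0)\int_{0<s_j<\dots<s_{k-1}<\tau_0}\ \prod_{i=j}^{k-1}\alpha_i(s_i)\dd s>0 .
\]

\textbf{Step 2: They escape before time $\tau_1$.} For $m>R$, let
\[
 g_k(\tau)=\bigl(\Lambda(\tau)-h_{\min\{k,m\}}\bigr)_+,\qquad G=\sum_{k\ge0}g_ku_k=\sum_{k<m}g_ku_k+g_mU_m .
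\]
Then $G$ is absolutely continuous, and
\[
 G'=\sum_{k\ge0}u_k\bigl[g_k'+\alpha_k(g_{k+1}-g_k)+\beta_k(g_{k-1}-g_k)\bigr],
\]
where $\beta_0=0$. For $k<m$, the convexity of the positive part bounds the bracket from below by
\[
 \one_{\{\Lambda>h_k\}}\Bigl(-v_R+\frac{\alpha_k}{n_k}-\frac{\beta_k}{n_{k-1}}\Bigr).
\]
This is nonnegative on $[\tau_0,\tau_1]$, since $\Lambda>h_k$ forces $k>R$. For $k\ge m$, the bracket is at least $-C$, with $C$ independent of $m$. Hence $G'\ge-CU_m\ge-C\varrho/m$. Because $G(\tau_1)=0$, it follows that
\[
 \bigl(\Lambda(\tau_0)-h_k\bigr)_+\,u_k(\tau_0)\le G(\tau_0)\le\frac{C\varrho\,(\tau_1-\tau_0)}m\qquad\text{for }k\le m .
\]
Letting $m\to\infty$ gives $u_k(\tau_0)=0$ whenever $h_k<\Lambda(\tau_0)$. Since $h_k\to0$, this contradicts Step 1.
\end{proof}

\subsection{Uniqueness}

The proof estimates the $\ell^1$ distance of the tails, as in~\cite{LM02,Sch20,EV21}, here through a coupling. The difference of the two nonlinear terms cannot be bounded by this distance. It is controlled by its sign instead.

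\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:well}]
For $K(k,l)=b_ka_l$ and $n=a$, the rates are
\[
 \alpha_k=\phi a_k,\qquad\beta_k=b_k,\qquad\text{with}\quad\phi=1+\theta\pair{b-a}u .
\]
Proposition~\ref{prop:constraint} gives $\phi\in[0,1]$. The increments of
\[
 k\mapsto\phi a_k-b_k=\phi(a_k-b_k)-(1-\phi)b_k
\]
are therefore bounded above by a constant $C\ge0$. In particular $\phi a_k-b_k\le a_0+Ck$, so the birth-death chain $X$ with rates $\phi(\tau)a_k$ and $b_k$ and initial law $\bar c$ does not explode. Iterating Duhamel's formula shows that every nonnegative solution of its forward equations dominates its law. Both have total probability one, so $u(\tau)$ is the law of $X_\tau$.

Let $(\tilde u,\tilde\theta)$ be a second solution, with corresponding $\tilde\phi$ and $\tilde X$. Couple the chains with $X_0=\tilde X_0$, letting them jump together as far as possible when they agree, and independently otherwise. The drift of $(X-\tilde X)_+$ is then at most
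\[
 C(X-\tilde X)_++(\phi-\tilde\phi)_+\,a_{\tilde X}.
\]
Where $\phi>\tilde\phi$, it holds $\tilde\phi<1$ and hence $\tilde\theta>0$. At these times,
\begin{equation}\label{e:sign}
 M[\tilde u]=\varrho\qquad\text{and}\qquad(1-\tilde\phi)\pair a{\tilde u}=\tilde\theta\pair a{\tilde u}\pair{a-b}{\tilde u}\le a_0+C\varrho=:C' .
\end{equation}
Let $P_\pm=\E(X-\tilde X)_\pm$, which are at most $\varrho$. Localization and Fatou's lemma give
\[
 P_+(\tau_2)-P_+(\tau_1)\le\int_{\tau_1}^{\tau_2}\bigl(CP_++C'\one_{\{\phi>\tilde\phi\}}\bigr),
\]
and the same inequality holds for $P_-$ with $\one_{\{\phi<\tilde\phi\}}$. So $P_+$, $P_-$ and $P=\max\{P_+,P_-\}$ become nonincreasing after subtracting a linear function. They are thus differentiable almost everywhere, and $P(\tau)\le\int_0^\tau P'$.

It holds $P_+-P_-=M[u]-M[\tilde u]$. At almost every time with $\phi>\tilde\phi$, \eqref{e:sign} therefore gives $P=P_-$. Since $P\ge P_-$ everywhere, it follows that $P'=P_-'\le CP$ at almost all such times. The case $\phi<\tilde\phi$ is symmetric. Where $\phi=\tilde\phi$, both inequalities $P_\pm'\le CP_\pm$ hold. Hence $P'\le CP$ almost everywhere, and Gronwall's lemma gives $P=0$. So $u=\tilde u$. Finally, $\phi=\tilde\phi$ follows from $U_{k+1}'=\phi a_ku_k-b_{k+1}u_{k+1}$, since at each time some $u_k$ is positive.
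\end{proof}

\section{Convergence to equilibrium}\label{s:long}

\subsection{The stopped clock and the Lyapunov function}

Equation \eqref{e:tails} obeys a maximum principle. Its use goes back to Ball and Carr~\cite{BC88}, and to~\cite{Sch20} for exchange-driven growth.

\begin{lem}\label{lem:max}
For each $m\ge1$ there is $\sigma_m>0$, the same for all dilated solutions, with the following property. Let $\eps,\delta\ge0$, and let $E_0,\dots,E_{m+1}$ be absolutely continuous with
\[
 E_k'\le\alpha_{k-1}(E_{k-1}-E_k)+\beta_k(E_{k+1}-E_k)\qquad\text{for }1\le k\le m .
\]
If $E_0,E_{m+1}\le\eps$ at all times and $E_k(0)\le\eps+\delta$ for all $k$, then $E_k(\tau)\le\eps+2\delta e^{-\sigma_m\tau}$.
\end{lem}

\begin{proof}
By \eqref{e:bounds} there is $\Gamma\ge2$ with $2\alpha_{k-1}\le\Gamma\beta_k$ for $k\le m$. The sequence $\zeta_k=2-\Gamma^{k-m-1}\in[1,2]$ satisfies
\[
 \alpha_{k-1}(\zeta_{k-1}-\zeta_k)+\beta_k(\zeta_{k+1}-\zeta_k)=\Gamma^{k-m-2}(\Gamma-1)(\alpha_{k-1}-\Gamma\beta_k)\le-2\sigma_m
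\]
for a suitable $\sigma_m>0$. So $\eps+\delta e^{-\sigma_m\tau}\zeta_k$ is a supersolution. The system is linear with nonnegative off-diagonal coefficients, and the claim follows by comparison.
\end{proof}

\begin{lem}[Stopped clock]\label{lem:stopped}
If there is a dilated solution of density $\varrho$ with $\theta=0$ almost everywhere, then $\varrho_c\le\varrho$. All such solutions converge to $\omega^c$ in $\norm\cdot$ as $\tau\to\infty$, uniformly in the initial datum.
\end{lem}

\begin{proof}
Here $\alpha_k=a_k$ and $\beta_k=b_k$. Let $\pi^m$ be the normalized restriction of $Q$ to $\{0,\dots,m\}$. Its tails $P_k^m$ are a stationary solution of \eqref{e:tails} for $1\le k\le m$. The difference $E=U-P^m$ satisfies $E_0=0$ and $0\le E_{m+1}\le\varrho/m$. Lemma~\ref{lem:max}, applied to $E$ and to $-E$, gives
\[
 -2e^{-\sigma_m\tau}\le U_k(\tau)-P^m_k\le\frac\varrho m+2e^{-\sigma_m\tau}\qquad\text{for }k\le m .
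\]
Summing the lower bound and letting $\tau\to\infty$ yields $M[\pi^m]\le\varrho$ for all $m$. Hence $\sum_kkQ_k<\infty$, $\pi^m\to\omega^c$ and $\varrho_c\le\varrho$. The two bounds then show that each $U_k$ converges uniformly to the corresponding tail of $\omega^c$. On $\cB^\varrho$ this implies convergence in $\norm\cdot$.
\end{proof}

The next proposition is an invariance principle in the spirit of~\cite{BCP86,Sch20}. Condition (ii) of Definition~\ref{def:sol} identifies the limit without any further compactness.

\begin{prop}\label{prop:attract}
Assume \eqref{e:DBC}, and let $\omega=\omega^{\min\{\varrho,\varrho_c\}}$. Then $\norm{u(\tau)-\omega}\to0$ as $\tau\to\infty$, uniformly over all dissipative solutions of density $\varrho$.
\end{prop}

\begin{proof}
Write $\omega=\omega(\phi)$ with $0<\phi\le1$. For $c\in\cB^\varrho$,
\[
 \cF[c]-\cF[\omega]=\sum_kc_k\log\frac{c_k}{\omega_k}+\bigl(M[c]-M[\omega]\bigr)\log\phi .
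\]
The last term is nonnegative, since either $\phi=1$ or $M[\omega]=\varrho$. So $\omega$ is the unique minimizer of the continuous function $\cF$ on the compact set $\cB^\varrho$. It is thus enough to show that $\cF[u(\tau)]\to\cF[\omega]$ uniformly.

If this fails, there are $\delta>0$ and dissipative solutions $u^i$ with $\cF[u^i(i^2)]\ge\cF[\omega]+\delta$. On some subinterval of $[0,i^2]$ of length $i$, the free energy of $u^i$ drops by at most $C/i$. Shift this interval to the origin and apply Lemma~\ref{lem:compact}. The limit is a dissipative solution along which $\cF$ is constant and at least $\cF[\omega]+\delta$. By \eqref{e:FED}, it satisfies $\theta\cD[u]=0$ almost everywhere.

If $\theta=0$ almost everywhere, then $u(\tau)\to\omega^c=\omega$ by Lemma~\ref{lem:stopped}, a contradiction. Otherwise there is a time at which $\cD[u]=0$ and $M[u]=\varrho$. By \eqref{e:DBC}, the sequence $f=u/Q$ then satisfies $f_kf_{l-1}=f_lf_{k-1}$ for all $k,l\ge1$. If $f_0=0$, taking for $l$ the first index with $f_l>0$ gives $f=0$, which is impossible. So $f_0>0$, and $l=1$ shows that $f$ is geometric. Its ratio is at most one, because $Q_{k+1}/Q_k\to1$. Hence $\varrho\le\varrho_c$ and $u=\omega^\varrho=\omega$ at this time, again a contradiction.
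\end{proof}

\subsection{Relative compactness of trajectories}

In this subsection Assumption~\ref{ass:drift} holds. Write $\bar\nu_k=\sum_{j\ge k}\nu_j$. There are $r>2$ and $k_0\ge1$ such that $k^r\nu_k$ is nonincreasing for $k\ge k_0$. Grouping the terms in blocks of length $i$ gives
\begin{equation}\label{e:nu}
 \bar\nu_{ij}\le i\sum_{k\ge j}\nu_{ik}\le i^{1-r}\,\bar\nu_j\qquad\text{for }i\ge1,\ j\ge k_0 .
\end{equation}

\begin{prop}\label{prop:tight}
For each $k$, it holds $\limsup_{\tau\to\infty}\sup U_k(\tau)\le\bar\nu_k$, where the supremum is over all dilated solutions of density $\varrho$. If $u(0)=\bar c$, then for all $\tau\ge0$
\begin{equation}\label{e:envelope}
 U_k(\tau)\le P_k:=\sum_{j\ge0}\bar c_j\,\frac{\bar\nu_{\max\{k,j\}}}{\bar\nu_j},\qquad\text{and}\qquad\sum_{k\ge1}P_k<\infty .
\end{equation}
\end{prop}

\begin{proof}
At almost every time with $\theta>0$, it holds $u\in\cP^\varrho$ and $\pair nu<\infty$, and Proposition~\ref{prop:constraint} gives $\pair{b-a}u\le0$. So \eqref{e:K3} implies
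\[
 \alpha_k\nu_k\le\beta_{k+1}\nu_{k+1}\qquad\text{for all $k$ and almost every }\tau .
\]
Let $p$ be a probability measure for which $p_k/\nu_k$ is nondecreasing. Then $\alpha_{k-1}p_{k-1}-\beta_kp_k\le0$. By \eqref{e:tails}, the difference $E$ between $U$ and the tails of $p$ satisfies the differential inequality of Lemma~\ref{lem:max}, with $E_0=0$ and $E_{m+1}\le\varrho/m$.

The choice $p=\nu$ and $\delta=1$ gives the first claim, after letting $\tau\to\infty$ and then $m\to\infty$. The choice $p_k=\nu_k\sum_{j\le k}\bar c_j/\bar\nu_j$ has the tails $P_k\ge U_k(0)$. So the lemma applies with $\delta=0$, and $m\to\infty$ gives $U_k\le P_k$.

By \eqref{e:nu}, for $j\ge k_0$,
\[
 \sum_{k\ge1}\frac{\bar\nu_{\max\{k,j\}}}{\bar\nu_j}\le j+j\sum_{i\ge1}i^{1-r}.
\]
For $j<k_0$ the left side is finite too. Hence $\sum_kP_k\le C(1+\varrho)$.
\end{proof}

For sublinear kernels, supercritical trajectories are not strongly compact. Here they are, by \eqref{e:envelope}. The excess mass cannot drift through larger and larger finite sizes, so it has to leave them in finite time.

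\subsection{Proofs of the main results}\label{s:proofs}

Let $\cS$ be the class of solutions of density $\varrho$ considered in Theorem~\ref{thm:main}, with arbitrary initial data. It consists of the dissipative solutions in cases (1) and (2a), and of all dilated solutions in case (2b). With $\omega=\omega^{\min\{\varrho,\varrho_c\}}$, in all three cases
\begin{equation}\label{e:uniform}
 \lim_{\tau\to\infty}\ \sup_{(u,\theta)\in\cS}\norm{u(\tau)-\omega}=0 .
\end{equation}
In cases (1) and (2a), this is Proposition~\ref{prop:attract}. In case (2b), suppose that $\norm{u^i(\tau_i)-\omega^c}\ge\delta$ with $\tau_i\to\infty$. By Lemma~\ref{lem:stopped} there is $S$ such that all solutions with $\theta=0$ are within $\delta/2$ of $\omega^c$ at time $S$. Shift $u^i$ by $\tau_i-S$ and pass to a limit $(u,\theta)$ by Lemma~\ref{lem:compact}. Proposition~\ref{prop:tight} gives $U_k\le\bar\nu_k$ at all times. Hence $M[u]\le M[\nu]<\varrho$, and so $\theta=0$ almost everywhere. This contradicts $\norm{u(S)-\omega^c}\ge\delta$.

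\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By \eqref{e:uniform}, $u(\tau)\to\omega^\varrho$ in $\norm\cdot$. The convergence is strong by Fatou's lemma, because $M[u]\le\varrho=M[\omega^\varrho]$. Since $t(\tau)\le\tau/n_0$, the same holds for $c(t)$ as $t\to\infty$. The clock maps the measure $\theta\dd\tau$ to Lebesgue measure on $[0,T_*)$, so condition (ii) gives $M[c(t)]=\varrho$ for almost every $t<T_*$. If $T_*<\infty$, then $\theta$ is integrable, and large shifts of the solution accumulate at a solution with $\theta=0$. By Lemma~\ref{lem:stopped}, this requires $\varrho\ge\varrho_c$.

(2) It holds $M[u(\tau)]=\sum_{k\ge1}U_k(\tau)$. By \eqref{e:uniform} and the summable bound \eqref{e:envelope}, this converges to $\varrho_c<\varrho$, uniformly over all solutions in $\cS$ that start from $\bar c$. So $u(\tau)\to\omega^c$ strongly, and there is $\tau_0=\tau_0(\bar c)$ with $M[u(\tau)]<\varrho$ for $\tau\ge\tau_0$. Condition (ii) gives $\theta=0$ almost everywhere after $\tau_0$, and therefore
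\[
 T(\bar c)\le\tau_0/n_0<\infty .
\]
By \eqref{e:envelope}, the function $\tau\mapsto M[u(\tau)]$ is continuous. Let $t<T_*$ and $\bar\tau=\inf\{\tau:t(\tau)>t\}$. Every right neighborhood of $\bar\tau$ meets $\{\theta>0\}$ in a set of positive measure, on which $M[u]=\varrho$ almost everywhere. Hence $M[c(t)]=M[u(\bar\tau)]=\varrho$. The claim about classical solutions follows from Lemma~\ref{lem:classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:particle}(2)]
By \eqref{e:uniform} there is $\tau_\delta$ with $\norm{u(\tau_\delta)-\omega}\le\delta/2$ for all solutions in $\cS$. For large $L$, it holds on $\Omega_L$
\[
 \norm{u^L(\tau)-\omega}\le\delta\qquad\text{for all }\tau\in[\tau_\delta,S_L].
\]
Otherwise the bound fails at times $\tau_L$ along a subsequence. Lemmas~\ref{lem:particle} and~\ref{lem:compact} with $s_L=\tau_L-\tau_\delta$ then give a solution in $\cS$ with $\norm{u(\tau_\delta)-\omega}\ge\delta$, which is impossible.

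It remains to return to physical time. The polynomial growth of $n$ gives $t^L(S_L)\ge S_L/n_{N_L}>L^p$ for large $L$. Moreover, $t^L(\tau_\delta)\le\tau_\delta/n_0$, so $T=\tau_\delta/n_0$ is suitable. In the supercritical cases, part (1) of the theorem shows that $t^L(\tau_\delta)\le T$ with probability tending to one, for every $T>T(\bar c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onset}(2)]
Let $j\ge k_0$ and $j>M[\nu]$. By \eqref{e:envelope} and \eqref{e:nu}, every solution starting from $\delta_j$ satisfies $U_{ij}\le i^{1-r}$. Fix $i_0$ with $\sum_{i\ge i_0}i^{1-r}\le1/4$. At almost every time with $\theta>0$,
\[
 j=\sum_{k\ge1}U_k\le\frac j4+i_0\,j\,U_{\lceil j/4\rceil}+\frac j4 .
\]
Hence $U_{\lceil j/4\rceil}\ge1/(2i_0)$, and for large $j$
\[
 \pair{b-a}u\ge\frac1{2i_0}\inf_{k\ge j/4}(b_k-a_k)-\sup_k(a_k-b_k)>0 .
\]
Proposition~\ref{prop:constraint} now forces $\theta=0$ almost everywhere.
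\end{proof}

\appendix

\section{Local classical solutions}

\begin{proof}[Proof of Proposition~\ref{prop:onset}(1)]
Let $Z[c]=\sum_kz^kc_k$, where $z>1$ is so close to one that $Z[\bar c]<\infty$ and $z\pair b{\bar c}<\pair a{\bar c}$. Define
\[
 \cU=\bigl\{c\ge0:\ Z[c]\le2Z[\bar c],\ \norm{c-\bar c}\le\eps\bigr\}.
\]
The series $\pair nc$ converges uniformly on $\cU$. Hence $\pair a\cdot$ and $\pair b\cdot$ are continuous on $\cU$, and $A_k[c]/n_k\to\pair bc$ and $B_k[c]/n_k\to\pair ac$ uniformly on $\cU$.

As in~\cite{Ese18,Sch20}, truncate \eqref{e:EDG} to the sizes $0,\dots,m$. That is, set $J_m=0$, replace $B_k$ by $B^m_k[c]=\sum_{l<m}K(k,l)c_l$, and restrict $\bar c$ to these sizes. The truncated system has a global nonnegative solution that conserves $\sum_kc_k$ and $M[c]$. For $c\in\cU$ supported in $\{0,\dots,m\}$, it holds $B_k^m[c]\ge B_k[c]-Cn_kn_mz^{-m}$. If $\eps$ is small, there is therefore $k_1$ such that $zA_k[c]\le B^m_k[c]$ for all such $c$, all $k\ge k_1$ and all large $m$. As long as the solution stays in $\cU$, it follows that
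\[
 \frac{\mathrm d}{\mathrm dt}Z[c]\le(z-1)\sum_{k\le m}z^kc_k\bigl(A_k[c]-z^{-1}B_k^m[c]\bigr)\le C,\qquad\norm{\dot c}\le4C_K\pair nc^2\le C,
\]
with $C$ independent of $m$. So for large $m$ the solution stays in $\cU$ for a positive time that does not depend on $m$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on this interval. The bound on $Z$ allows the passage to the limit in $A_k$, $B^m_k$ and $M$. The limit is a classical solution.
\end{proof}

\end{document}
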